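\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\nav}{nav}
\DeclareMathOperator{\Home}{Home}
\DeclareMathOperator{\Lab}{Lab}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\title{Navigable Graphs in Symmetric Spaces: A Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A directed graph is navigable for a point set if each point can be reached from every other one along a path that gets strictly closer to it at every hop. With Steiner points, $O(n)$ edges are known to suffice for $n$ points in a Euclidean or real hyperbolic space of fixed dimension. We ask which geometries admit such sparse graphs, and answer the question for all simply connected Riemannian symmetric spaces. These include the products of hyperbolic, spherical and Euclidean spaces, the Siegel spaces, and the spaces of positive definite matrices.

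We show that near-linear size is possible if and only if no irreducible noncompact factor has rank two or more. In that case, with $k$ noncompact factors, the optimal size is $n\log^{k-1}n$ up to a power of $\log\log n$. There is then also a near-linear graph with polylogarithmic out-degree on which greedy routing takes polylogarithmically many hops. In every other symmetric space, $\Omega(n^{7/6})$ edges are needed wherever the Steiner points are placed. For $3\times3$ positive definite matrices, we prove that the optimal size is $n^{4/3+o(1)}$.

We also settle a question of Deng et al.\ on $\delta$-hyperbolic metrics. Every geodesic, locally doubling, $\delta$-hyperbolic space admits Steiner navigable graphs of linear size and constant out-degree. If hyperbolicity and local doubling are assumed only of the input points, $n^{1+\Omega(1)}$ edges may be necessary.
\end{abstract}

\section{Introduction}

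Let $X$ be a set of $n$ points in a metric space $(M,d)$. A directed graph is \emph{navigable} for $X$ if, for all $s,t\in X$, it contains a path from $s$ to $t$ along which the distance to $t$ strictly decreases. We allow the graph to have additional vertices in $M$, called \emph{Steiner points}, and write $\nav_M(n)$ for the number of edges needed in the worst case. Navigability underlies greedy routing in networks and graph-based nearest neighbor search~\cite{HNSW,DiskANN}.

In Euclidean space of fixed dimension, the Yao graph~\cite{Yao} is navigable and has $O(n)$ edges. In dimension $\Theta(\log n)$, graphs on the input points may need nearly $n^{3/2}$ edges, which is about the worst possible when distances are distinct~\cite{Diwan}. Packing arguments account for the first fact, so it is natural to suspect that sparsity requires bounded doubling dimension. Deng, Gao, Liu, Lu, Luo, Weng and Xin~\cite{Deng} showed that it does not. They proved that $\nav_M(n)=O(n)$ for real hyperbolic space of any fixed dimension, where balls grow exponentially. Their work leaves open the general question behind it.
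\begin{quote}
Which geometries admit navigable graphs of near-linear size? Is bounded dimension enough?
\end{quote}

The natural class in which to study this question is that of \emph{symmetric spaces}. It contains the spaces of constant curvature and the other model geometries commonly used to represent data: products of constant-curvature spaces~\cite{Gu}, Siegel spaces~\cite{Lopez}, and positive definite matrices with the affine-invariant metric~\cite{Pennec}. Each of these spaces has fixed dimension, bounded curvature, and at most exponential volume growth.

Deng et al.\ also pose a specific problem. Gromov's $\delta$-hyperbolicity is the usual coarse model of negative curvature, and their construction depends on a tiling that general $\delta$-hyperbolic spaces do not have.
\begin{quote}
Does every $\delta$-hyperbolic metric that is doubling at bounded scales admit a navigable graph of linear size?
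\end{quote}

\paragraph{Our Results.}
A simply connected symmetric space is a product of a compact space, a Euclidean space, and irreducible spaces of noncompact type. We call a factor of the last kind \emph{higher-rank} if it contains a flat plane. Let $\PP_3$ be the space of $3\times3$ positive definite matrices of determinant one. It has dimension five and is the smallest higher-rank factor.

\begin{theorem}\label{thm:main}
Let $M$ be a simply connected symmetric space of positive dimension. Let $k$ be its number of noncompact factors, where a nontrivial Euclidean factor counts once. Set $k=1$ if $M$ is compact.
\begin{enumerate}
\item[(a)] If $M$ has no higher-rank factor, then
\[
\Omega\!\left(n\Big(\frac{\log n}{\log\log n}\Big)^{k-1}\right)\le \nav_M(n)\le O\big(n\log^{k-1}n\big).
\]
\item[(b)] If $M$ has a higher-rank factor, then $\nav_M(n)=\Omega(n^{7/6})$. If some such factor is $\PP_3$ or has rank at least three, then $\nav_M(n)=\Omega(n^{4/3})$.
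\item[(c)] If $M$ has exactly one higher-rank factor and it is $\PP_3$, then $\nav_M(n)=O(n^{4/3+\eps})$ for every $\eps>0$.
\end{enumerate}
\end{theorem}

Thus bounded dimension is not enough. Linear size is possible exactly when, apart from a compact factor, $M$ is a point, a Euclidean space, or a space of rank one. Table~\ref{tab:examples} lists some instances. We know of no earlier superlinear lower bound in a fixed manifold that allows Steiner points.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|}
\hline
Space & Optimal number of edges\\
\hline
Complex or quaternionic hyperbolic space; $\HH^m\times\mathbb S^{m'}$ & $\Theta(n)$\\
$\HH^m\times\HH^{m'}$; $\HH^m\times\R^{m'}$; $2\times2$ positive definite matrices & $n\log n$, up to a factor $O(\log\log n)$\\
$3\times3$ positive definite matrices & $n^{4/3+o(1)}$\\
Larger positive definite matrices & $\Omega(n^{4/3})$\\
Siegel space of degree two & $\Omega(n^{7/6})$\\
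\hline
\end{tabular}
\caption{Some cases of Theorem~\ref{thm:main}. All dimensions are fixed.}
\label{tab:examples}
\end{table}

In case (a), sparsity is compatible with fast routing. We construct a graph with $O(n\log^kn)$ vertices and out-degree $O(\log^kn)$ on which the rule ``move to the neighbor closest to $t$'' reaches $t$ in $O(\log^kn)$ hops from any vertex (Theorem~\ref{thm:hops}). This bound holds in the worst case and does not depend on the aspect ratio.

The answer to the second question depends on where the hypotheses are imposed. It is yes if they hold for a geodesic ambient space, and the out-degree can then be constant (Theorem~\ref{thm:linear}). This covers all bounded-degree hyperbolic graphs and all complete simply connected manifolds of pinched negative curvature. It is no if they hold only for the finite input metric, even when Steiner points may come from an arbitrary metric extension (Theorem~\ref{thm:finite}).

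All routes in this paper decrease the true distance. Our upper bounds concern the size of the graph, and we do not analyze construction time.

\paragraph{Overview of Main Techniques.}
The upper bounds rest on one observation. Suppose a geodesic from $x$ to $t$ passes through a ball that is not much larger than $d(x,t)$. Then a fine net of a slightly larger ball contains a point closer to $t$ than $x$ is. We call such a ball a \emph{gate}. We cover the space by constantly many hierarchies so that, for every pair, one hierarchy joins the pair by a path of gates. Compressing the hierarchies gives a linear-size graph. A centroid decomposition then gives each point a label of $O(\log n)$ hubs, such that the labels of $x$ and $t$ share a hub closer to $t$. These labels can be combined coordinate by coordinate, which handles products.

The lower bounds come from stars that share their leaves. The center of a large circle in the hyperbolic plane needs a separate route to each of many points on the circle. A single star costs only linearly many edges. In a higher-rank space, however, hyperbolic planes can meet in the pattern of a point--line incidence graph. Each point of the pattern becomes the center of a star, and each line becomes a leaf shared by many stars. Convexity of the distance then forces one edge per incidence. In a product, incidences between points and boxes play the same role.

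For the matching upper bound in $\PP_3$, we show that the distance is determined, up to an additive constant, by eighteen inner products in $\R^3$. Planar cuttings split the pairs into blocks on which the distance is Euclidean up to an additive constant. Steiner points absorb the remaining error.

\section{Related Work}

\paragraph{Navigable Graphs}
Arya and Mount~\cite{AM} gave navigable graphs with polylogarithmic routing time in Euclidean space of fixed dimension. Lu and Tao~\cite{LT} bound the size of the related proximity graphs in doubling metrics. In high dimension, Waizer and Danieli~\cite{WD} sharpened the lower bound of Diwan et al.~\cite{Diwan} to $\Omega(n^{3/2})$ through a connection with the Zarankiewicz problem. Conroy et al.~\cite{Conroy} avoid the exponential dependence on the dimension by letting the search move away from the target.

The closest work is~\cite{Deng}. It treats real hyperbolic space, where it obtains constant out-degree, or $O(\log^2n)$ expected hops with logarithmic out-degree. It also gives a graph without Steiner points whose long-range routing follows a discrete tile distance. We keep its division into local and global routing.

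\paragraph{Algorithms in Curved Spaces}
Krauthgamer and Lee~\cite{KL} studied nearest neighbor search in locally doubling $\delta$-hyperbolic spaces. Near-linear spanners and search structures are known in real hyperbolic space~\cite{KW,PV}.

\paragraph{Sources of the Techniques}
Our hierarchies adapt the colored nets used for tree covers of doubling metrics~\cite{BFN} and for embedding hyperbolic spaces in products of trees~\cite{BDS}. The labels follow centroid-based distance labeling~\cite{Peleg}, and their use in products follows range trees~\cite{Bentley}. The planar incidence grid is due to Elekes~\cite{Elekes}. The point--box configuration is a Faure net~\cite{Faure}; configurations with the same incidence count appear in~\cite{Chazelle,CH}. Embeddings of trees in the hyperbolic plane with long edges appear in~\cite{Sarkar}. The two recursions used for $\PP_3$ are standard in range searching~\cite{Matousek} and closest-point queries~\cite{Clarkson}.

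\section{Preliminaries}

Constants in $O(\cdot)$ and $\Omega(\cdot)$ may depend on the space $M$ and on fixed exponents, but never on $X$. Balls $B(p,r)$ are closed. An \emph{$r$-net} of a set is a maximal subset with pairwise distances greater than $r$, so every point of the set is within $r$ of the net. Products carry the metric $d=(\sum_i d_i^2)^{1/2}$.

\subsection{Navigable Graphs}

\begin{definition}
Let $X\subseteq M$ be finite, and let $G$ be a finite directed graph on a vertex set $V$ with $X\subseteq V\subseteq M$. A \emph{route} from $s$ to $t$ is a directed path from $s$ to $t$ along which the distance to $t$ strictly decreases. The graph is \emph{navigable} for $X$ if it has a route between every ordered pair of distinct points of $X$. It is \emph{fully navigable} if, for every $t\in X$, every vertex other than $t$ has an out-neighbor strictly closer to $t$.
\end{definition}

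A fully navigable graph is navigable, since $V$ is finite. The quantity $\nav_M(n)$ is the maximum, over $n$-point sets $X\subseteq M$, of the least number of edges in a navigable graph for $X$. This is the Steiner model of~\cite{Deng} with Steiner points taken from $M$. We do not assume that distances are distinct.

\subsection{Doubling and Hyperbolic Spaces}

A space is \emph{doubling} if every ball is covered by $O(1)$ balls of half its radius. It is \emph{locally doubling} if, for each $R$, this holds for balls of radius at most $R$, with a constant depending on $R$.

The Gromov product is $(x|y)_o=\frac12\big(d(o,x)+d(o,y)-d(x,y)\big)$. A geodesic space is \emph{$\delta$-hyperbolic} if the following holds for any two geodesics $[o,x]$ and $[o,y]$ and any $j\le(x|y)_o$: their points at distance $j$ from $o$ are within $\delta$ of each other. Up to the value of $\delta$, this is equivalent to Gromov's four-point condition, and it is preserved by quasi-isometries of geodesic spaces~\cite[Chapter III.H.1]{BH}.

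\begin{definition}
A geodesic space is \emph{basic} if it is doubling, or if it is $\delta$-hyperbolic for some $\delta$ and locally doubling.
\end{definition}

\subsection{Symmetric Spaces}

We use the following standard facts~\cite{Helgason,BH}. A simply connected symmetric space splits as $M=M_c\times N$. Here $M_c$ is compact, and $N$ is a product of a Euclidean space and irreducible spaces of noncompact type. Every symmetric space is geodesic, homogeneous and locally doubling. Noncompact irreducible spaces of rank one have pinched negative curvature, so they are basic. Compact spaces and Euclidean spaces are basic, and so is the product of $M_c$ with a basic space.

The space $N$ is CAT(0). Its complete totally geodesic submanifolds are convex, and if $m$ is the midpoint of $t,t'\in N$, then
\begin{equation}\label{eq:cn}
4\,d(y,m)^2\le 2\,d(y,t)^2+2\,d(y,t')^2-d(t,t')^2\qquad\text{for all }y\in N.
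\end{equation}

The distance between positive definite matrices is $d(P,Q)=(\sum_i\ln^2\lambda_i)^{1/2}$, where the $\lambda_i$ are the eigenvalues of $P^{-1}Q$. For symmetric matrices $A,B$ we have $d(e^A,e^B)\ge\|A-B\|_F$, with equality if they commute~\cite[Section 6.1]{Bhatia}. With this metric, the $3\times3$ positive definite matrices form $\R\times\PP_3$. The Siegel space $\Sg_2$ consists of the positive definite symplectic $4\times4$ matrices.

\begin{fact}\label{fact:sub}
Up to scaling, every irreducible symmetric space of noncompact type contains a totally geodesic hyperbolic plane. If its rank is at least two, it contains a totally geodesic $\PP_3$ or $\Sg_2$. If its rank is at least three, it contains a totally geodesic $\PP_3$.
\end{fact}

This follows from two classical theorems. A simple real Lie algebra of real rank $r\ge1$ contains a split subalgebra with an irreducible root system of rank $r$~\cite[Th\'eor\`eme 7.2]{BT}. Two adjacent simple roots generate $A_2$, $B_2$ or $G_2$, and the long roots of $G_2$ form $A_2$. When $r\ge3$, some adjacent pair generates $A_2$. This yields $\mathfrak{sl}_2(\R)$, $\mathfrak{sl}_3(\R)$ or $\mathfrak{sp}_4(\R)$ as required. Finally, every semisimple subalgebra has a totally geodesic orbit~\cite{Mostow}.

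\section{Navigable Graphs in Basic Spaces and Their Products}\label{sec:upper}

Let $M$ be geodesic and locally doubling. Put $C=4\delta+5$, taking $\delta=0$ when hyperbolicity is not used.

\begin{definition}
A \emph{marker} is a pair $(p,\rho)$ with $p\in M$ and scale $\rho>0$. Its \emph{hubs} are the points of a fixed $\rho/(2C)$-net of $B(p,(C+1)\rho)$. The marker is a \emph{gate} for $(x,t)$ if $\rho\le C\,d(x,t)$ and some geodesic from $x$ to $t$ passes within $C\rho$ of $p$.
\end{definition}

A marker has $O(1)$ hubs if $\rho\le2$ or if $M$ is doubling. We use no other markers.

\begin{lemma}\label{lem:gate}
A gate for $(x,t)$ has a hub $v$ with $d(v,t)<d(x,t)$.
\end{lemma}
\begin{proof}
Start at a point of the geodesic within $C\rho$ of $p$. Walk toward $t$ for a distance $\rho/C$, stopping early if $t$ is reached. The endpoint $z$ lies in $B(p,(C+1)\rho)$. It satisfies $d(z,t)\le d(x,t)-\rho/C$, even if $z=t$, because $\rho/C\le d(x,t)$. Take a hub within $\rho/(2C)$ of $z$.
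\end{proof}

A \emph{hierarchy} is a forest in which each node has at most one parent. Its nodes are the points of $M$, which have no children, and further nodes that each carry a marker. Chains of ancestors may be infinite. The hierarchy \emph{serves} $(x,t)$ if it contains a path from $x$ to $t$ whose inner nodes are all gates for $(x,t)$.

\subsection{Local Routing}

\begin{lemma}\label{lem:local}
Let $0<\sigma\le1$. There are $O(1)$ hierarchies, with all scales at most $2$, that together serve every pair with $\sigma\le d(x,t)\le1$. If $M$ is doubling, there are $O(1)$ hierarchies that serve every pair with $d(x,t)\ge\sigma$. The constants do not depend on $\sigma$.
\end{lemma}
\begin{proof}
Put $\rho_j=2^j\sigma$ for $j\ge0$. For the first claim, use only the levels $j$ with $\rho_j\le2$. Let $N_j$ be a $\rho_j$-net of $M$. Color it with $O(1)$ colors so that points within $8\rho_j$ of each other have different colors.

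We build one hierarchy for each color $a$ and each $m\in\{0,1,2,3\}$. It has a node $(p,j)$ with marker $(p,\rho_j)$ for each level $j\equiv m\pmod 4$ and each $p\in N_j$. A leaf has its parent at level $m$, and a node at level $j-4$ has its parent at level $j$, provided that level exists. For a child located at $y$, the parent at level $j$ is the point of color $a$ within $4\rho_j$ of $y$, if there is one. Such a point is unique. If there is none, the parent is any point of $N_j$ within $\rho_j$ of $y$.

The ancestor of $x$ at level $j$ is within $4\rho_j\sum_{i\ge0}16^{-i}<5\rho_j$ of $x$. Hence its child on the way to $x$ is within $\rho_j$ of $x$.

Given $x$ and $t$, take the least $j$ with $d(x,t)\le\rho_j$. Then $\rho_j\le2d(x,t)$. Pick $p\in N_j$ within $\rho_j$ of $x$, let $a$ be its color, and let $m\equiv j\pmod4$. The nodes just below level $j$ on the chains of $x$ and $t$ are within $3\rho_j$ of $p$, so both have parent $(p,j)$. Every inner node of the path from $x$ to $t$ therefore has a scale $\rho\le2d(x,t)$ and lies within $5\rho$ of $x$ or $t$. It is a gate.
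\end{proof}

\subsection{Global Routing}

\begin{lemma}\label{lem:global}
If $M$ is also $\delta$-hyperbolic, there are $O(1)$ hierarchies, with all scales equal to $1$, that together serve every pair with $d(x,t)\ge1$.
\end{lemma}
\begin{proof}
Fix $o\in M$ and write $|x|=d(o,x)$. For each $x$, fix a unit-speed geodesic $\gamma_x$ from $o$ to $x$. Put $D=2\delta+1$ and $L=\lceil D+\delta\rceil$. For each integer $j\ge0$, let $N_j$ be a $1$-net of the sphere $\{p:|p|=j\}$. Color it with $O(1)$ colors so that points within $2D$ of each other have different colors.

We build one hierarchy for each color $a$ and each $m\in\{0,\dots,L-1\}$. It has a node $(p,j)$ with marker $(p,1)$ for each level $j\equiv m\pmod L$ and each $p\in N_j$. A leaf $x$ has its parent at the largest such level $j\le|x|$, if there is one. A node at level $j+L$ has its parent at level $j$. For a child located at $y$, the parent at level $j$ is the unique point of color $a$ within $D$ of $\gamma_y(j)$, if there is one. Otherwise it is any point of $N_j$ within $1$ of $\gamma_y(j)$.

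Let $(p,j)$ be an ancestor of $x$, and let $y$ be the location of its child on the way to $x$. We claim that
\begin{equation}\label{eq:track}
d(\gamma_y(j),\gamma_x(j))\le\delta,\qquad\text{and hence}\qquad d(p,\gamma_x(j))\le D+\delta.
\end{equation}
This is clear when the child is the leaf $x$. Otherwise, by induction, $y$ is within $D+\delta$ of $\gamma_x(j+L)$. Both points are at distance $j+L$ from $o$, so their Gromov product is at least $j+L-(D+\delta)/2\ge j$. Hyperbolicity gives the claim.

Given $x$ and $t$, put $h=(x|t)_o$ and $j=\lfloor h\rfloor$. Then $j\le\min(|x|,|t|)$ and $d(\gamma_x(j),\gamma_t(j))\le\delta$. Pick $p\in N_j$ within $1$ of $\gamma_x(j)$, let $a$ be its color, and let $m\equiv j\pmod L$. If $y$ locates the child of the level-$j$ ancestor on the chain of $x$ or of $t$, then~\eqref{eq:track} gives $d(\gamma_y(j),p)\le2\delta+1=D$. So $(p,j)$ is an ancestor of both $x$ and $t$.

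An inner node of the path from $x$ to $t$ is thus an ancestor, say of $x$, at a level $i\ge j$. If $i\ge h$, then $\gamma_x(i)$ is at distance at most $|x|-h=(o|t)_x$ from $x$, so it is within $\delta$ of a geodesic $[x,t]$. If $i<h$, it is within $\delta+1$. By~\eqref{eq:track}, the node is within $D+2\delta+1\le C$ of the geodesic. It is a gate.
\end{proof}

\subsection{A Linear-Size Navigable Graph}

The hierarchies are infinite, but only their branchings above $X$ matter.

\begin{lemma}\label{lem:compress}
Let $M$ be basic and $|X|=n\ge2$. There is a forest $F$ with $O(n)$ nodes, each with $O(1)$ hubs in $M$, and for every $x\in M$ a set $\Home(x)$ of $O(1)$ nodes, with the following properties.
\begin{enumerate}
\item Every $t\in X$ is a hub of a node of $\Home(t)$.
\item For all $t\in X$ and $x\in M\setminus\{t\}$, there is a path in $F$ from a node of $\Home(x)$ to a node of $\Home(t)$, every node of which has a hub strictly closer to $t$ than $x$ is.
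\end{enumerate}
If $M$ is only geodesic and locally doubling, the same holds with the second property restricted to $d(x,t)\le1$.
\end{lemma}
\begin{proof}
Let $\sigma\le1$ be at most half the least distance in $X$, and take the hierarchies of Lemmas~\ref{lem:local} and~\ref{lem:global} that apply. In each one, \emph{keep} the leaves in $X$ and the lowest common ancestors of pairs of them. Join each kept node to its lowest kept proper ancestor, if any. Let $F$ be the disjoint union of the resulting forests, each of which has fewer than $2n$ nodes. A leaf $t$ has the single hub $t$. Every other node has the hubs of its marker.

To define $\Home(x)$, choose a point of $X$ nearest to $x$ and include its leaf from each hierarchy. This gives the first property. Next, in each hierarchy, let $c$ be the lowest proper ancestor of $x$ that has a descendant in $X\setminus\{x\}$, if there is one. Include the lowest kept node at or above $c$, if it exists, and the highest kept node at or below $c$.

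If $d(x,t)<\sigma$, then $t$ is the nearest point to $x$, and a leaf $t$ alone is the required path. Otherwise take a hierarchy that serves $(x,t)$. Let $P$ be its path from $x$ to $t$, and let $e$ be the top node of $P$. Then $e$ is at or above $c$.

Suppose $e$ is kept. Then the lowest kept node at or above $c$ lies on $P$, between $c$ and $e$. Suppose instead that $e$ is not kept. Then $e=c$, since otherwise $e$ would be the lowest common ancestor of $t$ and a point of $X$ below $c$. So the highest kept node at or below $c$ is $t$ or an ancestor of $t$, and it lies on $P$.

In either case, the kept nodes of $P$ from that node onward form a path in $F$ ending at the leaf $t$. Each is a gate or the leaf $t$, so Lemma~\ref{lem:gate} completes the proof.
\end{proof}

\begin{theorem}\label{thm:linear}
Every $n$-point set in a basic space has a fully navigable graph with $O(n)$ vertices and out-degree $O(1)$. In any geodesic, locally doubling space, $O(n)$ edges suffice to provide routes for all pairs at distance at most $1$.
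\end{theorem}
\begin{proof}
Let $V$ be the set of all hubs of $F$; it contains $X$. Connect each $x\in V$ to the hubs of the nodes of $\Home(x)$. The first node of the path in Lemma~\ref{lem:compress} supplies an out-neighbor closer to $t$. For the second statement, use the restricted form of the lemma and note that the distance to $t$ stays at most $1$.
\end{proof}

\subsection{Products and Bounded Hops}

\begin{lemma}\label{lem:labels}
Let $M$ be basic and $|X|\le n$. Every $x\in M$ can be given a set $\Lab(x)\subseteq M$ of $O(\log n)$ points so that $t\in\Lab(t)$ for all $t\in X$, and so that for all $t\in X$ and $x\ne t$, some $v\in\Lab(x)\cap\Lab(t)$ has $d(v,t)<d(x,t)$.
\end{lemma}
\begin{proof}
If $X=\{t\}$, give every point the label $\{t\}$. Otherwise decompose each tree of $F$ by removing a centroid and recursing on the components. For a node $c$, let $A(c)$ be the set of centroids of the components that contain $c$. This set has size $O(\log n)$ and contains $c$. The first node removed from the path between $c$ and $c'$ lies in $A(c)\cap A(c')$. Let $\Lab(x)$ consist of the hubs of the nodes in $\bigcup_{c\in\Home(x)}A(c)$, and apply Lemma~\ref{lem:compress}.
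\end{proof}

In a product of basic spaces, apply the lemma to the projection of $X$ on each factor and put $\Lab(x)=\prod_i\Lab_i(x_i)$. The conclusion of the lemma then holds for the product, with labels of size $O(\log^kn)$ for $k$ factors. Indeed, choose $v_i=t_i$ where $x_i=t_i$, and a closer common hub in every other coordinate.

\begin{theorem}\label{thm:hops}
Every $n$-point set in a product of $k$ basic spaces has a fully navigable graph with $O(n\log^kn)$ vertices and out-degree $O(\log^kn)$. From any vertex, repeatedly moving to an out-neighbor closest to $t\in X$ reaches $t$ in $O(\log^kn)$ hops.
\end{theorem}
\begin{proof}
Let $V=\bigcup_{t\in X}\Lab(t)$, and connect each $x\in V$ to $\Lab(x)\cap V$. Every $x\ne t$ has an out-neighbor $v\in\Lab(t)$ that is strictly closer to $t$. The greedy move goes to a vertex at least as close as $v$. So each hop decreases the number of points of $\Lab(t)$ that are strictly closer to $t$ than the current vertex. There are at most $|\Lab(t)|$ hops.
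\end{proof}

To minimize the number of edges, we use labels in all factors but one.

\begin{theorem}\label{thm:product}
Let $M'$ be a product of $k-1$ basic spaces, and let $M''$ be a metric space with $\nav_{M''}(n)=O(n^\gamma)$, where $\gamma\ge1$. Then $\nav_{M'\times M''}(n)=O(n^\gamma\log^{k-1}n)$.
\end{theorem}
\begin{proof}
Write points as $p=(p',p'')$, and take labels for the projection of $X$ on $M'$. For $w\in M'$, let $Y_w=\{p'':p\in X,\ w\in\Lab(p')\}$. Build a navigable graph for $Y_w$ in the slice $\{w\}\times M''$. For every $p\in X$ and $w\in\Lab(p')$, join $p$ and $(w,p'')$ in both directions. Since $|Y_w|\le n$ and $\sum_w|Y_w|=O(n\log^{k-1}n)$, the size is as claimed.

Given $s\ne t$, take $w=t'$ if $s'=t'$. Otherwise take $w\in\Lab(s')\cap\Lab(t')$ closer to $t'$ than $s'$ is. Move from $s$ to $(w,s'')$, follow the route in the slice to $(w,t'')$, and move to $t$. Each move either strictly decreases the distance to $t$, or stays at the same point and is omitted.
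\end{proof}

\section{Navigable Graph in \texorpdfstring{$\PP_3$}{P3}}\label{sec:p3}

\begin{theorem}\label{thm:p3}
For every $\gamma>4/3$, we have $\nav_{\PP_3}(n)=O(n^\gamma)$.
\end{theorem}

A \emph{block} is a pair $(S,T)$ of subsets of $X$, and its \emph{size} is $\max(|S|,|T|)$. A \emph{splitting} of a block of size $n$ is a family of sub-blocks, of sizes $n_i$, whose products cover $S\times T$ and which satisfy $\sum_in_i^\gamma=O(n^\gamma)$. Splitting every block again, a constant number of times, still gives a splitting.

A \emph{form} is a function $\phi(s,t)=\langle a(s),b(t)\rangle$, where $a$ and $b$ are arbitrary maps into $\R^3$. It is \emph{resolved} on a block if one of $\phi$ and $-\phi$ can be written there as $\sum_{i=1}^3\lambda_i(s)\mu_i(t)$, with all $\lambda_i$ and $\mu_i$ nonnegative. In particular, a resolved form does not take both signs. The next lemma and Lemma~\ref{lem:flat} are proved in Appendix~\ref{apd:pf}.

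\begin{lemma}\label{lem:resolve}
For every block and every form, there is a splitting into blocks on which the form is resolved.
\end{lemma}

Call a block \emph{flat} if there are maps $\alpha:S\to\R^2$ and $\beta:T\to\R^2$ such that
\[
\big|\,d(s,t)-\|\alpha(s)-\beta(t)\|\,\big|\le C_0\qquad\text{for all }(s,t)\in S\times T.
\]
Here $C_0$ is the absolute constant produced by the next proof.

\begin{lemma}\label{lem:linearize}
The block $(X,X)$ has a splitting into flat blocks.
\end{lemma}
\begin{proof}
The eigenvalues of $s^{-1}t$ are the squared singular values of $g=s^{-1/2}t^{1/2}$. Put $f_1=\ln\|g\|$ and $f_2=\ln\|g^{-1}\|$, using the operator norm. Since $\det g=1$,
\begin{equation}\label{eq:cartan}
d(s,t)=2\,\|(f_1,\ f_2-f_1,\ -f_2)\|.
\end{equation}

Each of the eighteen entries of $g$ and $g^{-1}=t^{-1/2}s^{1/2}$ is a form. Resolve them one after another by Lemma~\ref{lem:resolve}. The norm of a $3\times3$ matrix is within a factor $3$ of its largest entry in absolute value. Hence, on each resulting block, $\|g\|$ is within a factor $9$ of the largest of $27$ nonnegative products $\lambda(s)\mu(t)$.

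The difference of two such products is again a form. Resolve all these differences. On each resulting block any two of the products are comparable pointwise, so one of them is the largest throughout the block. That product is positive because $g\ne0$. Thus $f_1$ is within $\ln9$ of $\ln\lambda(s)+\ln\mu(t)$.

Treat $f_2$ in the same way. The vector in~\eqref{eq:cartan} depends linearly on $(f_1,f_2)$ and lies in a fixed plane. Substituting the two approximations gives $\alpha$ and $\beta$.
\end{proof}

\begin{lemma}\label{lem:flat}
For a flat block of size $n$, there is a graph with $O(n^{4/3})$ edges that has a route for every $(s,t)\in S\times T$ with $d(s,t)\ge1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:p3}]
Apply Lemma~\ref{lem:flat} to each block from Lemma~\ref{lem:linearize}. The union of these graphs has $O(n^\gamma)$ edges and serves all pairs at distance at least $1$. Theorem~\ref{thm:linear} serves the remaining pairs with $O(n)$ more edges.
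\end{proof}

\section{Lower Bounds}\label{sec:lower}

Write $M=M_c\times N$ as in the preliminaries, and identify $N$ with one fiber of this product. Both lower bounds use the following lemma. Its third condition says that the targets of a source lie in nearly opposite directions from it.

\begin{lemma}\label{lem:zones}
Let $I$ be a finite set of pairs $(s,t)$ of points of $N$, called sources and targets, involving $n_0$ points in all. Suppose each source $s$ has a radius $r_s>0$ such that
\begin{enumerate}
\item[(i)] $d(s,s')>r_s+r_{s'}$ for distinct sources $s,s'$;
\item[(ii)] $d(s,t)>r_s$ for all $(s,t)\in I$;
\item[(iii)] $2d(s,t)^2+2d(s,t')^2-d(t,t')^2<r_s^2$ for all $(s,t),(s,t')\in I$ with $t\ne t'$.
\end{enumerate}
Then $\nav_M(n)\ge\lfloor n/n_0\rfloor\,|I|$.
\end{lemma}
\begin{proof}
The union of isometric copies of the configuration, placed far apart, still satisfies the hypotheses. So it is enough to show that a navigable graph for any set containing these points has at least $|I|$ edges.

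Let $\bar v$ be the projection of $v\in M$ to $N$. Projection does not increase distances, so every vertex $v$ on a route from $s$ to $t$ has $d(\bar v,t)\le d(s,t)$. Charge $(s,t)\in I$ to the first edge $(v,w)$ of its route with $d(\bar w,s)>r_s$. This edge exists by (ii). Since $d(\bar v,s)\le r_s$, the edge determines $s$ by (i).

Suppose that $(s,t)$ and $(s,t')$ are charged to the same edge, with $t\ne t'$. Both $y=\bar w$ and $y=s$ satisfy $d(y,t)\le d(s,t)$ and $d(y,t')\le d(s,t')$. By~\eqref{eq:cn} and (iii), both are at distance less than $r_s/2$ from the midpoint of $t$ and $t'$. Hence $d(\bar w,s)<r_s$, a contradiction.
\end{proof}

The hypotheses are invariant under scaling. They are also strict inequalities, so they survive small perturbations of the points within $N$.

\subsection{Higher Rank}

\begin{theorem}\label{thm:rank}
If $N$ contains a totally geodesic $\PP_3$, up to scaling, then $\nav_M(n)=\Omega(n^{4/3})$. If it contains a totally geodesic $\Sg_2$, then $\nav_M(n)=\Omega(n^{7/6})$.
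\end{theorem}
\begin{proof}
We take a family of one-dimensional subspaces $p$ and two-dimensional subspaces $\ell$ with many incidences $p\subset\ell$. We assign them symmetric matrices $A_p$ and $B_\ell$. Let $\Pi$ denote orthogonal projection, and let $[q]=\{1,\dots,q\}$.

\emph{The case of $\PP_3$.} The subspaces $p$ are spanned by the vectors $(1,x,y)$ with $x\in[q]$ and $y\in[2q^2]$. The subspaces $\ell$ are spanned by $(1,0,b)$ and $(0,1,m)$ with $m\in[q]$ and $b\in[q^2]$. There are $3q^3$ subspaces and $q^4$ incidences. Put
\[
A_p=\Pi_p-\tfrac13\mathrm{Id},\qquad B_\ell=2\Pi_\ell-\tfrac43\mathrm{Id},\qquad W_p=p^\perp .
\]
These matrices have trace zero, so their exponentials lie in $\PP_3$. If $p\subset\ell$, then $B_\ell-A_p=\operatorname{diag}(0,1,-1)$ in the decomposition $p\oplus(\ell\cap p^\perp)\oplus\ell^\perp$.

\emph{The case of $\Sg_2$.} Use the symplectic form $\langle Ju,w\rangle=u_0w_3-u_3w_0+u_1w_2-u_2w_1$ on $\R^4$. The subspaces $p$ are spanned by the vectors $(1,x,y,z)$ with $x\in[q]$, $y\in[2q^2]$ and $z\in[2q^3]$. The subspaces $\ell$ are spanned by $(1,0,b,c)$ and $(0,1,m,b)$ with $m\in[q]$, $b\in[q^2]$ and $c\in[q^3]$. The form vanishes on each $\ell$, so $J\ell=\ell^\perp$. There are $5q^6$ subspaces and $q^7$ incidences. Put
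\[
A_p=\Pi_p-\Pi_{Jp},\qquad B_\ell=\Pi_\ell-\Pi_{J\ell},\qquad W_p=(p\oplus Jp)^\perp .
\]
These matrices anticommute with $J$, so their exponentials lie in $\Sg_2$. If $p\subset\ell$ and $p'=\ell\cap p^\perp$, then $B_\ell-A_p=\operatorname{diag}(0,1,-1,0)$ in the decomposition $p\oplus p'\oplus Jp'\oplus Jp$.

\emph{The common argument.} In both cases the $A_p$ are distinct, the $B_\ell$ are distinct, and $A_p$ acts as a scalar on the plane $W_p$. For $p\subset\ell$, the matrix $U=B_\ell-A_p$ vanishes on $W_p^\perp$ and is a reflection on $W_p$. In particular, it commutes with $A_p$.

Let $I$ consist of the pairs $(e^{aA_p},e^{aB_\ell})$ with $p\subset\ell$. Fix $q$ and let $a\to\infty$; until the last sentence of the proof, constants may depend on $q$. Every pair in $I$ is at distance $a\|U\|_F=\sqrt2\,a$. Distinct sources are at distance at least $a\|A_p-A_{p'}\|_F=\Omega(a)$.

Let $t\ne t'$ be targets of the same source, with reflections $U\ne U'$. Then $t^{-1}t'=e^{-aU}e^{aU'}$. This is the identity on $W_p^\perp$. On $W_p$ it has determinant $1$ and trace
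\[
2\cosh^2a-\tr(UU')\sinh^2a=\Theta(e^{2a}),
\]
because $\tr(UU')<2$. Its eigenvalues there are $e^{\pm(2a+O(1))}$, so $d(t,t')=2\sqrt2\,a+O(1)$. The left side of (iii) is therefore $O(a)$. All three conditions hold with $r_s=a^{2/3}$ once $a$ is large. Lemma~\ref{lem:zones}, with $q=\Theta(n^{1/3})$ or $q=\Theta(n^{1/6})$ respectively, gives the two bounds.
\end{proof}

\paragraph{A consequence for nearest neighbor search.}
The same embedding in $\PP_3$ also separates incident pairs from all others. Suppose $p\not\subset\ell$. Let $u$ be a unit normal of $\ell$, and put $\theta=\|\Pi_pu\|>0$. For $s=e^{aA_p}$ and $t=e^{aB_\ell}$, the largest eigenvalue of $t^{-1}s$ is at least $\langle u,su\rangle/\langle u,tu\rangle\ge\theta^2e^{2a}$. The logarithms of the three eigenvalues sum to zero, so $d(s,t)\ge\sqrt6\,(a-\ln(1/\theta))$. Incident pairs are at distance $\sqrt2\,a$.

Hence approximating the bichromatic closest pair in $\PP_3$ within any fixed factor below $\sqrt3$ solves Hopcroft's problem of detecting a point--line incidence. For input coordinates that are $O(\log n)$-bit integers, take $a=\Theta(\log n)$ large enough, with $e^{a/3}$ an integer. The matrices then have rational entries of $O(\log n)$ bits.

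\subsection{Products}

\begin{theorem}\label{thm:boxes}
If $M$ has $k\ge2$ noncompact factors, with the Euclidean factor counted once, then $\nav_M(n)=\Omega\big(n(\log n/\log\log n)^{k-1}\big)$.
\end{theorem}
\begin{proof}
At least $k-1$ of the factors are not Euclidean. By Fact~\ref{fact:sub}, $N$ contains a convex copy of $H_1\times\dots\times H_{k-1}\times\R$, where $H_i$ is a hyperbolic plane of some curvature $-\kappa_i^2$.

\emph{The incidence structure.} Let $m\ge2$ and $Q=\binom{m+k-2}{k-1}\ge k$. Choose a prime $b$ with $Q\le b\le2Q$. We use words over the digits $\{0,\dots,b-1\}$. For a polynomial $f\in\mathbb F_b[x]$ of degree less than $m$ and $i\in[k]$, let $u_i(f)$ be the word of its $m$ coefficients in increasing powers of $x-i$. By the Chinese remainder theorem, any $k$ words of total length $m$ are prefixes of $u_1(f),\dots,u_k(f)$ for exactly one $f$.

A \emph{box} is a tuple $(w_1,\dots,w_k)$ of words of total length $m-1$. It contains $f$ if each $w_i$ is a prefix of $u_i(f)$. A box therefore contains exactly $b$ polynomials, and for each $i$ their digits following $w_i$ are all different. There are $b^m$ polynomials, $Qb^{m-1}\le b^m$ boxes, and $Qb^m$ incidences.

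\emph{The embedding.} Fix $m$ and let $E\to\infty$; in this step and the next, constants may depend on $m$. For $i<k$, put $\lambda=e^{\kappa_iE}$ and map a word $w$ with digits $w(1),w(2),\dots$ to the point
\[
\varphi_i(w)=(x,z)=\Big(\sum_{l\le|w|}w(l)\lambda^{1-l},\ \lambda^{-|w|}\Big)
\]
of the upper half-plane model of $H_i$. Let $w\ne w'$ have a longest common prefix of length $h$. Then $(x-x')^2+(z-z')^2=\Theta(\lambda^{-2h})$. The formula $\cosh(\kappa_id)=1+\frac{(x-x')^2+(z-z')^2}{2zz'}$ gives
\begin{equation}\label{eq:tree}
d(\varphi_i(w),\varphi_i(w'))=(|w|+|w'|-2h)E+O(1).
\end{equation}

For the last coordinate, put
\[
\varphi_k(w)=E^{3/4}\sum_{l\le|w|}w(l)(100b)^{-l},\qquad \Delta_j=\tfrac1{100}E^{3/4}(100b)^{-j}.
\]
Extending a word of length $j$ changes its image by at most $\Delta_j$. Distinct words of length $j$ have images at least $99\Delta_j$ apart.

A box gives the source $s=(\varphi_i(w_i))_{i\le k}$, with radius $r_s=3\Delta_{|w_k|}$. A polynomial gives the target $(\varphi_i(u_i(f)))_{i\le k}$. Let $I$ be the set of incident pairs.

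\emph{The three conditions.} All radii are $\Theta(E^{3/4})$. If two boxes differ in a coordinate $i<k$, their sources are at distance $\Omega(E)$ by~\eqref{eq:tree}. Otherwise their last words are distinct and have the same length $j$, and the sources are at least $99\Delta_j$ apart. This proves (i). Condition (ii) follows from~\eqref{eq:tree}, since $|w_1|<m$.

The left side of (iii) is a sum over the coordinates. For $i<k$, put $R_i=(m-|w_i|)E$. In this coordinate the source is at distance $R_i+O(1)$ from each of its targets. Two of its targets are at distance $2R_i+O(1)$, because their next digits differ. So the coordinate contributes $O(E)$. The last coordinate contributes at most $4\Delta_{|w_k|}^2$. The total is less than $r_s^2=9\Delta_{|w_k|}^2$ for large $E$.

Finally, take $m=\lfloor\log n/(2k\log\log n)\rfloor$. Since $b=O(m^{k-1})$, we have $n_0\le2b^m\le n$ for large $n$. Lemma~\ref{lem:zones} gives $\nav_M(n)\ge nQ/4=\Omega(nm^{k-1})$.
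\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (a), merge $M_c$ into one of the noncompact factors, if there is one. Then $M$ is a product of $k$ basic spaces, and Theorems~\ref{thm:linear} and~\ref{thm:product} give the upper bound. For $k=1$ the lower bound holds because every input point needs an outgoing edge. For $k\ge2$ it is Theorem~\ref{thm:boxes}. Part (b) follows from Fact~\ref{fact:sub} and Theorem~\ref{thm:rank}. Part (c) follows from Theorems~\ref{thm:p3} and~\ref{thm:product} with $M''=\PP_3$.
\end{proof}

\section{Finite \texorpdfstring{$\delta$}{delta}-Hyperbolic Metrics}

Theorem~\ref{thm:linear} assumes that the input lies in a geodesic, locally doubling space. We show that it is not enough to impose hyperbolicity and local doubling on the input alone. A finite metric is $\delta$-hyperbolic if, for any four points, none of the three sums $d(x,y)+d(z,w)$ obtained by pairing them exceeds the larger of the other two by more than $2\delta$.

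\begin{theorem}\label{thm:finite}
For every $D>0$ there is $c>0$ such that, for all large $n$, some $(\ln2)$-hyperbolic metric on $n$ points has the following properties. Every ball of radius at most $D$ is a single point. Every navigable graph, with Steiner points in any metric extension, has $\Omega(n^{1+c})$ edges.
\end{theorem}
\begin{proof}
Put $A=\lceil e^D\rceil$ and $g=A+2$. For some $c=c(g)>0$, there is a connected graph $\Gamma$ with $n$ vertices, $\Omega(n^{1+c})$ edges, and girth greater than $4g$~\cite{Erdos}. Let $X$ be its vertex set. Put $\rho=1+A\,d_\Gamma$ and $d=\ln\rho$. Then $d$ is a metric whose nonzero distances are at least $r=\ln(1+A)>D$.

This logarithmic transform is a standard source of hyperbolic metrics~\cite{Gromov}. Indeed, $\rho$ satisfies the triangle inequality. Suppose by symmetry that $\rho(x,z)$ is the least of the four values between $\{x,y\}$ and $\{z,w\}$. Then $\rho(x,y)\le2\rho(y,z)$ and $\rho(z,w)\le2\rho(x,w)$, so $d(x,y)+d(z,w)\le d(y,z)+d(x,w)+2\ln2$.

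Consider a navigable graph. For each of its vertices $v$ within distance $r$ of $X$, choose $\pi(v)\in X$ within $r$ of $v$, with $\pi(v)=v$ for $v\in X$. Let $st$ be an edge of $\Gamma$. Every vertex $v$ on a route from $s$ to $t$ is within $r$ of $t$. Hence $d(\pi(v),t)\le2r$, which means $d_\Gamma(\pi(v),t)\le g$.

By the girth condition, the shortest path in $\Gamma$ from $\pi(v)$ to $t$ is unique. It ends with the edge $st$ when $v=s$, but not when $v=t$. So the route has an edge $(v,w)$ such that this path ends with $st$ for $v$ but not for $w$. Charge $st$ to $(v,w)$.

Joining the two paths at $t$ gives a non-backtracking walk of length at most $2g$ from $\pi(v)$ to $\pi(w)$, and this walk contains $st$. By the girth condition, it is the unique shortest path between its endpoints. Thus $(v,w)$ is charged at most $2g$ times, and the navigable graph has at least $|E(\Gamma)|/(2g)$ edges.
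\end{proof}

\section{Conclusion and Future Work}

Among symmetric spaces, the only obstruction to near-linear navigable graphs is an irreducible factor of higher rank, which carries a point--line incidence geometry. Two quantitative gaps remain: the power of $\log\log n$ for products, and the exact exponent for higher-rank spaces other than $\PP_3$. It would also be useful to build our graphs efficiently and to extend the labels to approximate nearest neighbor search for queries outside $X$. The reduction from Hopcroft's problem suggests that higher rank is the dividing line for that problem as well. Finally, it would be interesting to classify all homogeneous Riemannian manifolds in the same way.

\appendix
\section{Missing Proofs in Section~\ref{sec:p3}}\label{apd:pf}

We use two standard results, both valid for multisets.
\begin{itemize}
\item \emph{Cutting lemma}~\cite{CF}. Given $n$ lines, a triangle, and $R\ge1$, the triangle can be partitioned into $O(R^2)$ relatively open simplices, each crossed by at most $n/R$ lines. A line crosses a simplex if it meets the simplex without containing it.
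\item \emph{$\eps$-net theorem for disks}~\cite{HW}. For $R\ge2$, any $n$ points in the plane have a nonempty subset $W$ of size $O(R\log R)$ such that every open disk missing $W$ contains at most $n/R$ of the points.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:resolve}]
Let $G(n)$ be the worst-case minimum of $\sum_in_i^\gamma$ over covers by resolved sub-blocks, for blocks of size at most $n$. Fix a large integer constant $R$. A form is resolved on any single pair, so $G(n)=O(1)$ for $n\le R^3$.

Suppose $n>R^3$. The sources with $a(s)=0$ form a resolved block with $T$. Apply a common rotation to all $a(s)$ and $b(t)$ so that every other $a(s)$ has a nonzero last coordinate. Write $a(s)=c(s)\hat a(s)$, with $\hat a(s)$ in the plane $z=1$. Each $b(t)$ defines an affine function on this plane. Unless this function is constant, its zero set is a line.

Apply the cutting lemma to these lines and a triangle containing all the $\hat a(s)$. Divide the sources in each cell into groups of at most $\lceil n/R^2\rceil$, with $c(s)$ of one sign in each group. There are $O(R^2)$ groups in all.

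Consider a group whose cell has vertices $u_i$. If $t$ has no line crossing the cell, the numbers $\langle u_i,b(t)\rangle$ are all nonnegative or all nonpositive. With barycentric coordinates $\xi_i(s)\ge0$ for $\hat a(s)$, we have
\[
\phi(s,t)=\sum_i c(s)\,\xi_i(s)\,\langle u_i,b(t)\rangle,
\]
and the sum has at most three terms. So these targets form two resolved blocks with the group.

What remains is $O(R^2)$ blocks, each with at most $\lceil n/R^2\rceil$ sources and $n/R$ targets. Repeat the step in each of them with the roles of sources and targets exchanged. This leaves $O(R^4)$ unresolved blocks of size at most $\lceil n/R^3\rceil$. Hence, for an absolute constant $c$,
\[
G(n)\le cR^4\,G(\lceil n/R^3\rceil)+cR^4n^\gamma .
\]
Since $3\gamma>4$, we can choose $R$ with $cR^4(2/R^3)^\gamma\le1/2$. Induction gives $G(n)=O(n^\gamma)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flat}]
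For $w\in S$, let $H(w)$ be a $\frac12$-net of the ball $B(w,2C_0+1)$ in $\PP_3$. It has $O(1)$ points. Say that $w$ \emph{covers} $(s,t)$ if $\|\alpha(w)-\beta(t)\|\le\|\alpha(s)-\beta(t)\|$.

Suppose $w$ covers $(s,t)$ and $d(s,t)\ge1$. Then $d(w,t)\le d(s,t)+2C_0$. Walk from $w$ toward $t$ for a distance $2C_0+1$, stopping early if $t$ is reached. The endpoint is within $d(s,t)-1$ of $t$. So some $v\in H(w)$ has $d(v,t)\le d(s,t)-\frac12$, and $s\to v\to t$ is a route, with the last hop omitted if $v=t$.

It remains to cover all pairs cheaply. Fix a large constant $R$, and choose $W\subseteq S$ by applying the $\eps$-net theorem to $\alpha(S)$. Add all edges from $S$ to $\bigcup_{w\in W}H(w)$, and from this set to $T$. This costs $O(|S|+|T|)$ edges.

Clip the Voronoi diagram of $\alpha(W)$ to a triangle containing $\beta(T)$, and triangulate it into at most $cR\log R$ triangles. Assign each target $t$ to one triangle containing $\beta(t)$. Let this triangle lie in the cell of $\alpha(w)$.

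If $w$ does not cover $(s,t)$, then $\beta(t)$ lies in the open half-plane of points strictly closer to $\alpha(s)$ than to $\alpha(w)$. So does some vertex $z$ of the triangle. Thus $\alpha(s)$ lies in the open disk centered at $z$ whose boundary passes through $\alpha(w)$. This disk misses $\alpha(W)$. Each triangle therefore has at most $3|S|/R$ sources in uncovered pairs. Recurse on these sources and the targets of the triangle, unless one of the two sets is empty.

The recursion has depth at most $\log n/\log(R/3)$, and every pair is covered in some call that contains it. At depth $i$, each target occurs in at most one call, and the total number of sources is at most $n(3c\log R)^i$. For $R$ large enough, this is at most $n^{5/4}$. The graph has $O(n^{5/4}\log n)=O(n^{4/3})$ edges.
\end{proof}

\end{document}
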